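\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Tr}{\mathrm{Trace}}
\newcommand{\cf}{{\it cf.\/}\ }

\title[Distillation and Dirichlet characters]
{Distillation and Dirichlet characters: \\
an elementary proof of the spectral realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

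\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

The zeros of $L$-functions entered noncommutative geometry in
\cite{AC}, where Connes found the critical ones in the cokernel of a
summation map on adeles. Meyer \cite{Meyer} then obtained all the
non-trivial zeros by working with nuclear spaces. In \cite{CCM},
Connes, Consani and Marcolli showed that a cokernel of this kind is
produced by the thermodynamics of the Bost--Connes (BC) system
\cite{BC}. They attach to this system a cyclic module
$D(\cA,\varphi)$ with an action of $\hat\Z^*\times\R_+^*$. Their main
result, Theorem 4.16 of \cite{CCM}, says that for each character
$\chi$ of $\hat\Z^*$ the spectrum of $\R_+^*$ on the $\chi$-part of
$HC_0(D(\cA,\varphi))$ is the set of zeros of $L_\chi$ in a closed
strip (see also Chapter 4 of \cite{CMbook}).

The proof in \cite{CCM} begins with decay estimates for a trace map
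$\delta$. To obtain them, test functions are extended to the adeles,
Weil's factorization of homogeneous distributions is applied, and the
local terms are examined at the ramified, unramified and archimedean
places. This shows that the range of $\delta$ vanishes at the zeros.
Special test functions, built from the Gamma factors, then exclude
other common zeros. The related spectral realizations of
\cite{Meyer}, \cite{Meyer2} and \cite{CC}, which use other function
spaces, rest on the Poisson summation formula.

\smallskip

In this paper we prove the theorem by computing the range of $\delta$
exactly. The primitive Dirichlet character attached to $\chi$ is
itself an element of the BC algebra, and its dilates span the
$\chi$-part of the diagonal subalgebra. The trace only sees the
diagonal, and it turns a dilation by $d$ into the factor $d^{it}$. So
there is a single trace to compute, and it is the Dirichlet series of
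$\chi$. The range is therefore the space of all multiples of one
function, which is $L_\chi$ for $\chi\neq1$ and $(s-1)\zeta(s)$ for
$\chi=1$.

This one computation shows that $\delta$ is well defined, locates the
spectrum and gives the multiplicities. It needs a triangular matrix,
a summation by parts and a shift of contour. It uses no Poisson
summation, local distributions, Euler product or Gamma factors. No
lemma of \cite{CCM} is assumed. Apart from textbook facts, we quote
only the classification of KMS states of \cite{BC}, which serves here,
as in \cite{CCM}, to identify the space on which the traces are
functions.

\smallskip

The individual tools are known. Lemma \ref{span} is essentially
Theorem 1 (ii) of Saias and Weingartner \cite{SW}, who derive it from
a basis of periodic functions used by Codec\`a, Dvornicich and
Zannier \cite{CDZ}. We give a direct proof. For the trivial character,
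an analogous reduction to one vector is Lemma 3.2 of Connes and
Consani \cite{CC}, and \S 2 of that paper compares the cokernel with
the quotient of a polynomial ring by a principal ideal. The Mellin
transform of a sum $\sum f(n\lambda)$ goes back at least to M\"untz
(\cf \cite{Tit}, \S 2.11), the use of $L$ as a multiplier appears in
\cite{AC}, and division by $t-z$ is also the last step in \cite{CCM}.
Our contribution is to see that the lemma on periodic functions
replaces the whole adelic part of the argument.

\smallskip

The paper is organized in two parts. Section \ref{Sdist} recalls the
three steps of the construction (cooling, distillation and dual
action) and states the theorem. Section \ref{Srange} contains the
proof.

\section{The distilled module of the BC system}\label{Sdist}

The objects in this section are those of \cite{CCM}, \S 4, written
out for the BC system. We fix $\beta>1$ and let $\N=\{1,2,\ldots\}$.
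Haar measures on compact groups have mass one.

\subsection{Preliminaries}

Let $I_\beta=\{t\in\C : 0\leq\Im t\leq\beta\}$. The Fr\'echet space
$\cS(I_\beta)$ consists of the continuous functions $h$ on $I_\beta$,
holomorphic in the interior, such that $(1+|t|)^j\,h^{(l)}(t)$ is
bounded for all $j,l\geq0$. Their derivatives extend continuously to
the boundary. An example without zeros is $e^{-t^2}$.

We write $\Hol(I_\beta)$ for the algebra of multipliers of
$\cS(I_\beta)$. A multiplier is continuous on $I_\beta$, since its
product with $e^{-t^2}$ is, and it acts continuously by the closed
graph theorem. By the Leibniz rule, $\Hol(I_\beta)$ contains every
function holomorphic near $I_\beta$ whose derivatives of all orders
$l\geq 0$ grow at most polynomially on $I_\beta$. For $z\in I_\beta$,
evaluation at $z$ defines a one-dimensional $\Hol(I_\beta)$-module
$\C_z$.

Let $\cS(\R_+^*)$ be the Schwartz space in the variable
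$\log\lambda$, and let
$$
\cS_\beta(\R_+^*)=\bigcap_{0\leq\alpha\leq\beta}
\lambda^{-\alpha}\,\cS(\R_+^*).
$$
For $h\in\cS(I_\beta)$, Cauchy's theorem gives
\begin{equation}\label{shift}
h^\vee(\lambda):=\int_\R h(t)\,\lambda^{it}\,dt
=\int_{\R+i\alpha}h(t)\,\lambda^{it}\,dt,
\qquad 0\leq\alpha\leq\beta .
\end{equation}
Thus $\lambda^\alpha h^\vee$ is the Fourier transform of the Schwartz
function $h(\cdot+i\alpha)$, and $h^\vee\in\cS_\beta(\R_+^*)$.
Conversely, for $f\in\cS_\beta(\R_+^*)$ the functions
$\lambda^\alpha f$ form a bounded set in $\cS(\R_+^*)$, because
$\lambda^\alpha\leq1+\lambda^\beta$. Hence
$h(t)=\frac1{2\pi}\int f(\lambda)\lambda^{-it}\,d\lambda/\lambda$
lies in $\cS(I_\beta)$, and $h^\vee=f$. This is the usual
Paley--Wiener isomorphism of Fr\'echet spaces
$\cS(I_\beta)\simeq\cS_\beta(\R_+^*)$.

\subsection{Cooling}

The BC algebra $\cA$ is the convolution algebra of locally constant,
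compactly supported functions $a(k,\rho)$ on the groupoid
$\{(k,\rho)\in\Q_+^*\times\hat\Z : k\rho\in\hat\Z\}$. The functions
supported on $k=1$ form the diagonal subalgebra $C^\infty(\hat\Z)$.
The state $\varphi$, its time evolution and the Galois action of
$w\in\hat\Z^*$ are
$$
\varphi(a)=\int_{\hat\Z}a(1,\rho)\,d\rho,\qquad
\sigma_t(a)(k,\rho)=k^{it}a(k,\rho),\qquad
(wa)(k,\rho)=a(k,w^{-1}\rho).
$$
Each $a\in\cA$ is fixed by an open subgroup of $\hat\Z^*$. For
$u\in\hat\Z^*$ one has a representation $\pi_u$ and a Hamiltonian $H$
on $\ell^2(\N)$,
$$
(\pi_u(a)\xi)(n)=\sum_{n'\in\N}a(n/n',n'u)\,\xi(n'),\qquad
(H\xi)(n)=(\log n)\,\xi(n).
$$

The theorem of Bost and Connes \cite{BC} states that the $\pi_u$ are
irreducible and that, for $\beta>1$, the map sending $u$ to the Gibbs
state
$$
a\mapsto\zeta(\beta)^{-1}\,\Tr(\pi_u(a)\,e^{-\beta H})
$$
is a homeomorphism of $\hat\Z^*$ onto the space of extremal
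KMS$_\beta$ states. The space $\tilde\Omega_\beta$ of such states,
each with a choice $H+\log\lambda$ of Hamiltonian, is therefore
$\hat\Z^*\times\R_+^*$.

The dual algebra $\hat\cA_\beta$ is the algebraic tensor product
$\cS(I_\beta)\otimes\cA$. Its elements are $\cA$-valued functions
$x(t)$, multiplied like the integrals $\int x(t)\,U_t\,dt$ in
$\cA\rtimes_\sigma\R$. Its dual trace is
\begin{equation}\label{tau}
\tau(x)=\int_0^\infty\varphi(x^\vee(v))\,dv=2\pi\,\varphi(x(i)),
\end{equation}
where the second equality is Fourier inversion. A point
$(u,\lambda)\in\tilde\Omega_\beta$ gives the representation
$$
\pi_{u,\lambda}(h\otimes a)
=\int_\R h(t)\,\pi_u(a)\,e^{it(H+\log\lambda)}\,dt
=\pi_u(a)\,h^\vee(\lambda e^H).
$$
Here $\pi_u(a)$ is bounded and locally constant in $u$, while
$|h^\vee(n\lambda)|\leq C(n\lambda)^{-\beta}$. So
$\pi_{u,\lambda}(x)$ is of trace class and is continuous in
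$(u,\lambda)$ for the trace norm. We set
$\delta(x)(u,\lambda)=\Tr\,\pi_{u,\lambda}(x)$. Adding the diagonal
entries gives
\begin{equation}\label{delta}
\delta(h\otimes a)(u,\lambda)=\sum_{n\in\N}a(1,nu)\,h^\vee(n\lambda).
\end{equation}

\subsection{Distillation}

In degree $n$, the cyclic module $\hat\cA_\beta^\natural$ is spanned
by the tensors $x_0\otimes\cdots\otimes x_n$ with entries in the
unitization of $\hat\cA_\beta$, at least one of them in
$\hat\cA_\beta$. Let $\hat\cA_{\beta,0}^\natural$ be the kernel of
$x_0\otimes\cdots\otimes x_n\mapsto\tau(x_0\cdots x_n)$. In degree
zero it is $\Ker\tau$. (The other vanishing condition of \cite{CCM},
at the origin, is automatic because $x^\vee(v)\to0$ as $v\to0$.)

Let $\cS^\natural(\tilde\Omega_\beta)$ be the cyclic module given in
degree $n$ by the continuous functions on $\tilde\Omega_\beta^{n+1}$
whose restriction to the diagonal lies in
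$C(\hat\Z^*,\cS_\beta(\R_+^*))$. The map $\delta$ extends to all
degrees by
$$
\delta(x_0\otimes\cdots\otimes x_n)(\omega_0,\ldots,\omega_n)
=\Tr(\pi_{\omega_0}(x_0)\cdots\pi_{\omega_n}(x_n)).
$$
It commutes with the cyclic operations, since the $\pi_\omega$ are
homomorphisms and the trace is cyclic. On the diagonal the right hand
side is $\delta(x_0\cdots x_n)$. Consequently $\delta$ maps
$\hat\cA_{\beta,0}^\natural$ to $\cS^\natural(\tilde\Omega_\beta)$ as
soon as
\begin{equation}\label{welldef}
\delta(\Ker\tau)\subset C(\hat\Z^*,\cS_\beta(\R_+^*)).
\end{equation}
We prove this inclusion in Proposition \ref{range}.

\begin{Def}
The cokernel of
$\delta:\hat\cA_{\beta,0}^\natural\to\cS^\natural(\tilde\Omega_\beta)$
is called the distilled module and is denoted by $D(\cA,\varphi)$.
\end{Def}

One can form the cokernel by dividing by the range or by its closure,
and both conventions occur in \cite{CCM}. We treat the two together.

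\subsection{The dual action and the spectral realization}

A pair $(w,\mu)\in\hat\Z^*\times\R_+^*$ acts on $\hat\cA_\beta$ by
$x(t)\mapsto\mu^{it}\,w\,x(t)$, and on functions on
$\tilde\Omega_\beta$ by $F(u,\lambda)\mapsto F(w^{-1}u,\mu\lambda)$.
The map $\delta$ is equivariant, and $\tau$ is invariant under
$\hat\Z^*$. A character $\chi$ of $\hat\Z^*$ gives the idempotent
$p_\chi=\int_{\hat\Z^*}\chi(w)\,w\,dw$, and we let
$$
\cM=HC_0(p_\chi D(\cA,\varphi)).
$$

For any cyclic module $E$, the group $HC_0(E)$ is the cokernel of the
difference of the two faces $E_1\to E_0$. In
$\cS^\natural(\tilde\Omega_\beta)$ both faces are the restriction to
the diagonal, so $\cM$ is just the degree zero part of
$p_\chi D(\cA,\varphi)$. The range of the continuous idempotent
$p_\chi$ on $C(\hat\Z^*,\cS_\beta(\R_+^*))$ consists of the functions
$\chi(u)h^\vee(\lambda)$ with $h\in\cS(I_\beta)$. It follows that
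\begin{equation}\label{M}
\cM=\cS(I_\beta)/\cN,
\end{equation}
where $\cN$ is, according to the convention, the space
$$
\cN_\chi=\{h\in\cS(I_\beta) :
\chi\otimes h^\vee\in\delta(p_\chi\Ker\tau)\}
$$
or its closure. In \eqref{M} the element $\mu\in\R_+^*$ acts as
multiplication by $\mu^{it}$. The integrated form of this action is
the action of $\Hol(I_\beta)$ by multiplication.

Let $q$ be the conductor of $\chi$. Thus $\chi$ is trivial on
$\{w : w\equiv1\bmod n\}$ if and only if $q\,|\,n$. We extend $\chi$
to a multiplicative function on $\hat\Z$ that factors through
$\Z/q\Z$ and vanishes on the non-invertible classes. Its restriction
to $\N$ is a primitive Dirichlet character, and $L_\chi(s)$ is the
continuation of $\sum\chi(n)n^{-s}$. For $\chi=1$ one has $q=1$ and
$L_\chi=\zeta$. We can now state Theorem 4.16 of \cite{CCM}.

\begin{The}\label{main}
Let $\beta>1$ and let $\chi$ be a character of $\hat\Z^*$. The
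spectrum of the dual action on $\cM=HC_0(p_\chi D(\cA,\varphi))$
consists of the zeros of $L_\chi$, in the sense that for every
$z\in I_\beta$
$$
\cM\otimes_{\Hol(I_\beta)}\C_z\neq\{0\}
\quad\Longleftrightarrow\quad L_\chi(-iz)=0 .
$$
\end{The}

\section{The range of the trace map}\label{Srange}

Let $m$ be the mean value of $\chi$ on $\hat\Z$, so that $m=1$ for
$\chi=1$ and $m=0$ otherwise. We shall show that $\cN_\chi$ consists
of the multiples of
$$
Z_\chi(t)=(s-1)^m\,L_\chi(s),\qquad s=-it .
$$
Notice that $I_\beta$ corresponds to $0\leq\Re s\leq\beta$, and $t=i$
to $s=1$.

\subsection{Dilates of a primitive character}

For $d\in\N$, let $\chi_d(\rho)=\chi(\rho/d)$ if $\rho\in d\hat\Z$,
and $\chi_d(\rho)=0$ otherwise.

\begin{Lem}\label{span}
The $\chi_d$ span the space $p_\chi C^\infty(\hat\Z)$ of locally
constant functions $b$ such that $b(w\rho)=\chi(w)b(\rho)$ for all
$w\in\hat\Z^*$.
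\end{Lem}

\begin{proof}
Choose a multiple $N$ of $q$ such that $b$ factors through $\Z/N\Z$.
Every class modulo $N$ has the form $we$ with $w\in\hat\Z^*$ and
$e\,|\,N$. If $w\equiv1\bmod N/e$, then $we\equiv e\bmod N$, so that
$b(e)=\chi(w)b(e)$. Hence $b(e)=0$ unless $q$ divides $N/e$. Such a
function $b$ is therefore determined by its values at the divisors of
$N/q$.

For $d$ dividing $N/q$, the function $\chi_d$ has the same
equivariance and also factors through $\Z/N\Z$. The matrix
$(\chi_d(e))$, indexed by the divisors of $N/q$, is triangular with
ones on the diagonal. So some linear combination of these $\chi_d$
agrees with $b$ at all the divisors of $N/q$, and hence everywhere.
\end{proof}

\subsection{Multiplication and division in the strip}

\begin{Lem}\label{mult}
One has $Z_\chi\in\Hol(I_\beta)$. For $\chi=1$, one has $Z_\chi(i)=1$.
\end{Lem}

\begin{proof}
Let $A(y)=\sum_{1\leq n\leq y}\chi(n)$. The function $A(y)-my$ has
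period $q$. If $c$ is its mean value, then
$P(y)=\int_1^y(A(v)-mv-c)\,dv$ is bounded. For $\Re s>1$, summation
and integration by parts give
$$
L_\chi(s)=s\int_1^\infty A(y)\,y^{-s-1}\,dy
=\frac{ms}{s-1}+c+s(s+1)\int_1^\infty P(y)\,y^{-s-2}\,dy .
$$
The last integral is holomorphic for $\Re s>-1$. For $\Re s\geq0$ its
$l$-th derivative is bounded by
$\|P\|_\infty\int_1^\infty(\log y)^l\,y^{-2}\,dy$. Both claims follow.
\end{proof}

\begin{Lem}\label{divide}
For every $z\in I_\beta$, the kernel of the evaluation at $z$ on
$\cS(I_\beta)$ is $(t-z)\,\cS(I_\beta)$.
\end{Lem}

\begin{proof}
If $h(z)=0$, then $h=(t-z)g$ with $g(t)=\int_0^1h'(z+r(t-z))\,dr$,
since the strip is convex. This formula shows that $g$ is continuous
on $I_\beta$, holomorphic in the interior, and has bounded derivatives
of all orders. For $|t-z|\geq1$, the formula $g=h/(t-z)$ gives their
rapid decay. The reverse inclusion is clear.
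\end{proof}

\subsection{The cokernel}

\begin{Pro}\label{range}
The inclusion \eqref{welldef} holds, and for every $\chi$ one has
$$
\cN_\chi=Z_\chi\,\cS(I_\beta).
$$
\end{Pro}

\begin{proof}
Let $x\in p_\chi\hat\cA_\beta=\cS(I_\beta)\otimes p_\chi\cA$. By
Lemma \ref{span}, its diagonal part is a finite sum
$$
x(t)(1,\rho)=\sum_d h_d(t)\,\chi_d(\rho),\qquad h_d\in\cS(I_\beta).
$$
Put $h(t)=\sum_d d^{it}h_d(t)$. This is an element of $\cS(I_\beta)$,
and every $h\in\cS(I_\beta)$ arises in this way, from
$x=h\otimes\chi$. The mean value of $\chi_d$ is $m/d$, so \eqref{tau}
gives
\begin{equation}\label{tauh}
\tau(x)=2\pi\,m\,h(i).
\end{equation}
Next, $\chi_d(nu)$ equals $\chi(u)\chi(n/d)$ if $d\,|\,n$ and vanishes
otherwise, while $h^\vee(\lambda)=\sum_dh_d^\vee(d\lambda)$. Hence
\eqref{delta} gives
\begin{equation}\label{deltah}
\delta(x)(u,\lambda)=\chi(u)\sum_{n\in\N}\chi(n)\,h^\vee(n\lambda)
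=\chi(u)\int_{\R+i\beta}L_\chi(-it)\,h(t)\,\lambda^{it}\,dt .
\end{equation}
The second equality is \eqref{shift} with $\alpha=\beta$. The sum and
the integral can be exchanged because $|n^{it}|=n^{-\beta}$ on that
line.

By \eqref{tauh} and Lemma \ref{divide}, $\tau(x)=0$ if and only if
$h=(-it-1)^m g$ for some $g\in\cS(I_\beta)$. In that case
$L_\chi(-it)\,h=Z_\chi\,g$, which lies in $\cS(I_\beta)$ by Lemma
\ref{mult}. A second use of \eqref{shift} turns \eqref{deltah} into
$$
\delta(x)=\chi\otimes(Z_\chi\,g)^\vee .
$$
Every $g\in\cS(I_\beta)$ occurs. Finally, $\tau$ is invariant under
$\hat\Z^*$, so $p_\chi\Ker\tau=\Ker\tau\cap p_\chi\hat\cA_\beta$, and
any $x\in\Ker\tau$ is the finite sum of its components $p_\chi x$.
This proves both assertions.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\mathfrak m_z\subset\Hol(I_\beta)$ be the ideal of multipliers
that vanish at $z$. By \eqref{M},
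$$
\cM\otimes_{\Hol(I_\beta)}\C_z
=\cS(I_\beta)\big/\big(\cN+\mathfrak m_z\,\cS(I_\beta)\big).
$$
Since $t-z\in\mathfrak m_z$, Lemma \ref{divide} shows that
$\mathfrak m_z\,\cS(I_\beta)$ is the kernel of the evaluation at $z$.
This evaluation is continuous and onto $\C$. By Proposition
\ref{range}, it maps both $\cN_\chi$ and its closure onto
$Z_\chi(z)\,\C$. Therefore
$$
\cM\otimes_{\Hol(I_\beta)}\C_z\simeq\C/Z_\chi(z)\,\C .
$$
The zeros of $Z_\chi(z)$ are those of $L_\chi(-iz)$. Indeed, the
factor $(s-1)^m$ vanishes only for $\chi=1$ and $z=i$, where $\zeta$
has its pole and $Z_\chi(i)=1$. \qed

\medskip

The same description of $\cM$ accounts for multiple zeros.

\begin{Cor}\label{jets}
Let $\nu\geq0$ be the order of $Z_\chi$ at $z\in I_\beta$. For every
$k\in\N$ one has
$$
\cM/(t-z)^k\cM\simeq\C[t]/(t-z)^{\min(k,\nu)},
$$
and $\mu\in\R_+^*$ acts as multiplication by the Taylor series of
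$\mu^{it}$ at $z$.
\end{Cor}

\begin{proof}
Taylor expansion at $z$ is a continuous map
$\cS(I_\beta)\to\C[t]/(t-z)^k$. It is onto, as one sees on
$\C[t]\,e^{-t^2}$, and its kernel is $(t-z)^k\cS(I_\beta)$ by $k$
applications of Lemma \ref{divide}. It sends $Z_\chi\cS(I_\beta)$ and
its closure onto the ideal generated by $(t-z)^\nu$.
\end{proof}

\begin{Rem}{\rm
The asymptotic formula of \cite{CCM}, Lemma 4.9, can be read off
from \eqref{deltah}. Without assuming $\tau(x)=0$, move the line of
integration down to $\R$. The only possible pole is at $t=i$, and by
\eqref{tauh} it contributes $\tau(x)/\lambda$. What remains is the
Fourier transform of a Schwartz function. Summing over $\chi$, one
gets for all $x\in\hat\cA_\beta$ and all $N$
$$
\delta(x)(u,\lambda)=\lambda^{-1}\tau(x)+O(|\log\lambda|^{-N}),
\qquad\lambda\to0 .
$$}
\end{Rem}

\begin{Rem}{\rm
For an even character $\chi\neq1$, the trivial zero $L_\chi(0)=0$
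lies on the boundary of the strip, and it does belong to the
spectrum. The completed $L$-function does not vanish there, so it is
not in $\cN_\chi$. It should be multiplied by $s$ where the proof in
\cite{CCM} uses it as an element of the range. The statement of the
theorem, in which $L_\chi$ carries no Gamma factor, is not affected.}
\end{Rem}

\end{document}
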